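# Directions of a Cartesian product via Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Benedetto, Solymosi and White proved that $A\times B\subset\mathbb F_p^2$ determines at least $|A||B|-\min\{|A|,|B|\}+2$ directions when $|A|,|B|\ge2$ and $|A||B|<p$. We give a short, self-contained proof using Lagrange interpolation and one differentiation. It needs no Rédei polynomial, Szőnyi extension or lacunary polynomial, and it does not use the identity $t^p=t$. The same argument therefore works over every field.

## 1. Introduction

A set $U$ in an affine plane *determines* a direction if some line in that direction contains two points of $U$. We write $D(U)$ for the set of these directions.

**Theorem 1** (Di Benedetto, Solymosi and White [3]). *Let $p$ be prime, and let $A,B\subset\mathbb F_p$ satisfy $|A|,|B|\ge2$ and $|A||B|<p$. Then*
$$|D(A\times B)|\ \ge\ |A||B|-\min\{|A|,|B|\}+2 .$$

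For Cartesian products this roughly doubles Szőnyi's general bound $(|U|+3)/2$ [10]. It also implies the Hanson–Petridis bound [5] on the clique number of Paley graphs.

### Earlier proofs

All the proofs I know follow the method of Rédei [7] and Szőnyi [10], in four steps.

1. Form the Rédei polynomial $H(x,y)=\prod_{(a,b)\in A\times B}(x+ay-b)$. Observe that $H(x,t)$ divides $x^p-x$ whenever the slope $t$ is *not* determined.
2. Construct Szőnyi's extension. This is a polynomial $f(x,y)$ of degree $p-|A||B|$ such that $H(x,t)f(x,t)=x^p-x$ for all these $t$ at once.
3. Bound the degrees of the coefficients of $Hf$, and count their zeros among the undetermined slopes. If there are few directions, this makes $Hf$ lacunary: a long run of coefficients after $x^p$ vanishes.
4. Show that such a gap is incompatible with the multiple roots of $H(x,0)$.

The original proof [3] carries out step 2 by a recursion on symmetric functions. For step 4 it passes to reciprocal polynomials and proves a divisibility lemma.

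The simplest published proof I know is Solymosi's [8, Theorem 7]. It quotes step 2 and carries out step 4 by differentiating directly. Yip [11, Theorem 1.7] argues similarly over $\mathbb F_q$. Step 2 can be shortened by division with remainder, as in Fancsali, Sziklai and Takáts [4] and in Sziklai [9]. With both shortcuts the argument is brief, but it still has all four steps.

### What is new

The proof below removes steps 1–3. In their place is one fact about a Lagrange interpolation polynomial, Lemma 2. Its proof is a short induction, resting on the observation that the differences of a non-collinear set span the plane. The final differentiation is kept, and is applied to an ordinary polynomial of small degree.

The proof never considers the undetermined directions, and it uses no fact about finite fields. The prime $p$ enters only once: a nonconstant polynomial of degree less than $p$ has nonzero derivative.

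Section 2 contains the whole proof. Section 3 is a by-product. It shows that the same lines give Theorem 1, and also Szőnyi's bound, over an arbitrary field.

## 2. The proof

We look for a polynomial $R(x)$, of degree less than the number of directions, such that $R(x)-b$ has an $|A|$-fold root at each $b\in B$. To find it, we spread $b$ out into the nodes $ay+b$ with $a\in A$, interpolate, and then set $y=0$.

Let $K$ be a field and let $U\subset K^2$ be finite. Put
$$E=\Big\{\frac{a-a'}{b-b'}\ :\ (a,b),(a',b')\in U,\ b\ne b'\Big\},\qquad k=|E|,\qquad F(y)=\prod_{e\in E}(1+ey).$$
Thus $k$ is the number of non-horizontal directions determined by $U$.

Identify the point $(a,b)$ with the polynomial $ay+b$, so that the plane becomes the vector space $K+Ky$ inside the field $K(y)$. For nonempty $S\subseteq U$, Lagrange interpolation over $K(y)$ gives a unique polynomial $P_S\in K(y)[x]$, of degree less than $|S|$ in $x$, such that
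$$P_S(ay+b)=b\,F(y)\qquad\text{for all }(a,b)\in S .$$

**Lemma 2.** *$P_S$ is a polynomial in $x$ and $y$ of total degree at most $k$.*

*Proof.* Use induction on $|S|$. If $S$ lies on a horizontal line, at height $b$, then $P_S=bF$. This covers $|S|=1$.

If $|S|\ge2$ and $S$ lies on a line $a=eb+c$, then $e\in E$ and $ay+b=b(1+ey)+cy$ on $S$. Hence
$$P_S=(x-cy)\,\frac{F(y)}{1+ey},$$
which is a product of $k$ factors of degree at most one.

Now suppose that $S$ is not collinear. For distinct $u,v\in S$ we have
$$(u-v)\,P_S=(x-v)\,P_{S\setminus\{v\}}-(x-u)\,P_{S\setminus\{u\}}, \tag{1}$$
because both sides have degree less than $|S|$ in $x$ and agree at every $x\in S$. By induction, $(u-v)P_S$ is a polynomial of total degree at most $k+1$.

The differences $u-v$ span the plane $K+Ky$. Taking $K$-linear combinations, we find that both $P_S$ and $yP_S$ are polynomials of total degree at most $k+1$. So $P_S$ has total degree at most $k$. ∎

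**Proof of Theorem 1.** Let $m=|A|$ and $n=|B|$. By symmetry we may assume $n\le m$. Take $K=\mathbb F_p$ and $U=A\times B$. By Lemma 2 we may set $y=0$ in $P_U$, and we obtain a polynomial $R(x)$ of degree at most $k$.

Fix $b\in B$. As a polynomial in $x$ over the integral domain $K[y]$, the difference $P_U-bF$ has the $m$ distinct roots $ay+b$ with $a\in A$. It is therefore divisible in $K[x,y]$ by $\prod_{a\in A}(x-ay-b)$. Setting $y=0$ and using $F(0)=1$ gives
$$(x-b)^m\ \big|\ R(x)-b. \tag{2}$$

In particular $R(b)=b$ for all $b\in B$, so $R$ is not constant. Also $\deg R<mn<p$, so $R'\ne0$. By (2), each of the $n$ elements of $B$ is a root of $R'$ of multiplicity at least $m-1$. Hence
$$k-1\ \ge\ \deg R'\ \ge\ n(m-1).$$
Since $m\ge 2$, the horizontal direction is also determined. Therefore $|D(A\times B)|=k+1\ge mn-n+2$. ∎

**Example.** Let $A=B=\{0,1\}$ and $p\ge5$. Then $E=\{0,1,-1\}$ and $F=1-y^2$. Interpolating the values $0,0,F,F$ at the nodes $0,\,y,\,1,\,y+1$ gives
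$$P_U=x(x-y)(3+y-2x).$$
So $R=3x^2-2x^3$ and $R'=6x(1-x)$. The bound of four directions is attained.

## 3. Other fields and other sets

Lemma 2 holds for every field and every finite set, so the proof gives more. In this section $K$ is any field and $p$ is its characteristic, with the convention that $p=\infty$ in characteristic zero.

**Theorem 3.** *Let $U\subset K^2$ be finite and not collinear. Fix a direction in $D(U)$, and let $n$ be the number of lines in that direction that meet $U$. If $|D(U)|\le p$, then*
$$|D(U)|\ \ge\ |U|-n+2\qquad\text{and}\qquad |D(U)|\ \ge\ \frac{|U|+3}{2}.$$

*Proof.* Choose coordinates in which the fixed direction is horizontal, so that $|D(U)|=k+1$. Define $R$ as before. Then $\deg R\le k<p$.

Suppose the horizontal line at height $b$ contains $m_b\ge1$ points of $U$. The proof of (2) shows that $(x-b)^{m_b}$ divides $R(x)-b$. Since $n\ge2$, the polynomial $R$ is not constant, so $R'\neq0$. Counting the roots of $R'$ gives
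$$k-1\ \ge\ \sum_b(m_b-1)=|U|-n ,$$
which is the first inequality.

Some $m_b$ is at least $2$, and for that $b$ we have $R'(b)=0$. Thus $R(x)-x$ is a nonzero polynomial of degree at most $k$. It vanishes at all $n$ heights, so $k\ge n$. Adding the two estimates gives $2k-1\ge|U|$, which is the second inequality. ∎

In particular, for finite sets $A,B\subset K$, each with at least two elements,
$$|D(A\times B)|\ \ge\ \min\big\{\,p+1,\ \ |A||B|-\min\{|A|,|B|\}+2\,\big\}.$$
No hypothesis on $|A||B|$ is needed. The example $A=B=\mathbb F_p$ shows that the term $p+1$ cannot be increased.

For $K=\mathbb F_p$, the first inequality of Theorem 3 is essentially due to Solymosi [8, Section 4]. The second is the theorem of Rédei and Megyesi [7] when $|U|=p$, and of Szőnyi [10] when $|U|<p$. Related inequalities in characteristic zero appear in the theory of line arrangements [1]. The point of Theorem 3 is that one elementary argument covers all these cases.

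## 4. Sources of the ideas

Identity (1) is the classical Aitken–Neville recurrence for interpolation polynomials. Encoding a point by a linear polynomial is the usual point–line duality, which also underlies Rédei's method. Counting multiple roots of an auxiliary polynomial is standard in the methods of Rédei and Stepanov, and is used for this circle of problems in [5, 8, 11].

Polynomials equivalent to $P_U$ have been reached before by other routes. Sziklai [9], studying equality in Szőnyi's bound over $\mathbb F_p$, obtains one from the division of $x^p-x$ by the Rédei polynomial. In dual language, $P_U$ gives a logarithmic derivation of the supersolvable line arrangement attached to $U$ and its directions (see [2] for this arrangement). Such derivations are also supplied by the freeness theorem of Jambu and Terao [6].

None of these results is used above. The contribution of this note is the direct inductive proof of Lemma 2 and the resulting proof of Theorem 1.
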